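\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{}\!\mathbb{E}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\trp}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\MP}{\operatorname{MP}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\opnm}[1]{\nm{#1}_{\mathrm{op}}}
\newcommand{\Fnm}[1]{\nm{#1}_{\mathrm{F}}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of the MP law for principal tensors]{A short proof of the
Marchenko--Pastur law for principal tensors of exchangeable unconditional vectors}
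\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Mikulincer proved the Marchenko--Pastur law for samples made of the
square-free monomials of degree $d$ in an exchangeable and unconditional random
vector. We give a one-page proof of their theorem, with the same hypotheses and
from the same standard criterion. We view the square of a quadratic form in the
sample $\x$ as a quadratic form in $\x\otimes\x$. All terms containing a third or
fourth power of a base coordinate are then handled together by one operator norm
bound. The proof also gives Yaskov's theorem for independent coordinates with
bounded fourth moments.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Marchenko--Pastur law for principal tensors}
For a real symmetric $p\times p$ matrix $K$ with eigenvalues
$\lambda_1,\dotsc,\lambda_p$, write
$\ESD(K)=\frac1p\sum_{j}\delta_{\lambda_j}$ for its \emph{empirical spectral
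distribution}. We are concerned with sample covariance matrices
\begin{equation}\label{eq:K}
  K=\frac1m\sum_{t=1}^m \x^{(t)}{\x^{(t)}}^\trp,
  \qquad \frac pm\to c\in(0,\infty),
\end{equation}
where the $\x^{(t)}$ are independent copies of a random vector $\x\in\R^p$.
Suppose first that the coordinates of $\x$ are independent copies of a fixed
variable with mean zero and variance one. A theorem going back to Marchenko and
Pastur \cite{MP} says that, almost surely, $\ESD(K)$ converges weakly (written
$\Rightarrow$) to the \emph{MP law}
\[
  \mu_{\MP(c)}=\bigl(1-\tfrac1c\bigr)^+\delta_0
  +\frac{\sqrt{(c_+-u)(u-c_-)}}{2\pi cu}\,\ind_{[c_-,c_+]}(u)\,du,
  \qquad c_\pm=(1\pm\sqrt c)^2 .
\]
The same limit appears in the following model, although its $p$ coordinates are
functions of only $n$ random variables.

\begin{defn}
Let $\X=(X_1,\dotsc,X_n)$ be a random vector and let $p=\binom nd$. The
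\emph{principal tensor} of degree $d$ with \emph{base vector} $\X$ is the vector
$\x\in\R^p$ with coordinates
\[
  x_i=\prod_{\alpha\in i}X_\alpha,\qquad i\subseteq\{1,\dotsc,n\},\quad\abs i=d .
\]
\end{defn}

When the $X_\alpha$ are independent and standardized, with bounded fourth moments,
Bryson, Vershynin and Zhao \cite{BVZ} obtained the MP law for $d=o(n^{1/3})$.
Yaskov \cite{Y23} reached $d=o(\sqrt n)$ and showed that this range cannot be
enlarged in general. Cheng and Mikulincer \cite{CM} then replaced independence by
symmetry under permutations and sign changes, together with three moment
conditions. The main labor in these papers is to classify the products
$x_ix_jx_kx_\ell$ by how the four index sets intersect, and to count each class.
This note proves the theorem of Cheng and Mikulincer without that enumeration.

\section{Main results}
Throughout, $n\to\infty$, and $d$, $m$, $L$ and the law of $\X$ may depend on $n$.
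We take $1\le d\le n/2$, as is needed to state condition \ref{B} below. In this
section $\x$ is the principal tensor of degree $d$ with base vector $\X$, and $K$
is as in \eqref{eq:K} with $p=\binom nd$.

\subsection{Exchangeable and unconditional base vectors}
The vector $\X$ is \emph{exchangeable} if permuting its coordinates preserves its
law. It is \emph{unconditional} if changing the sign of any coordinate does so.

\begin{thm}[{Cheng and Mikulincer \cite[Theorem~2.1]{CM}}]\label{thm:main}
Let $\X$ be exchangeable and unconditional, and let $Ld^2/n\to0$. Assume that
\begin{enumerate}[label=\textup{(\Alph*)}]
  \item\label{A} $\E(X_1^2\dotsm X_d^2)\to1$;
  \item\label{B} $\E(X_1^2\dotsm X_{2d}^2)-\bigl(\E(X_1^2\dotsm X_d^2)\bigr)^2\to0$;
  \item\label{C} $\E(X_1^4\dotsm X_r^4X_{r+1}^2\dotsm X_{2d-r}^2)\le L^r$ for all
  $1\le r\le d$, once $n$ is large.
\end{enumerate}
Then $\ESD(K)\Rightarrow\mu_{\MP(c)}$ almost surely.
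\end{thm}

The proof is in Section~\ref{sec:proof}. As usual, the task is to bound the second
moment of $\x^\trp A\x$, which is a sum of terms
$a_{ij}a_{k\ell}\E(x_ix_jx_kx_\ell)$. The proof in \cite{CM} sorts these terms
according to the pairs $(i,j)$ and $(k,\ell)$ that index the matrix entries. We
sort them according to $(i,k)$ and $(j,\ell)$, and ask only whether the two sets in
a pair are disjoint. A term with one disjoint pair and one overlapping pair
vanishes. The terms with two overlapping pairs make up a quadratic form of
$A\otimes A$ at a short vector. The nonzero terms with two disjoint pairs all carry
the same moment, $\E(X_1^2\dotsm X_{2d}^2)$.

\subsection{Two consequences of the proof}
The argument never evaluates a moment containing a third power. It therefore
applies to independent coordinates that are neither symmetric nor identically
distributed.

\begin{prop}[Yaskov \cite{Y23}]\label{prop:indep}
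Let $X_1,\dotsc,X_n$ be independent, with $\E X_\alpha=0$, $\E X_\alpha^2=1$ and
$\E X_\alpha^4\le L$. If $Ld^2/n\to0$, then $\ESD(K)\Rightarrow\mu_{\MP(c)}$ almost
surely.
\end{prop}

It also allows the $d$ inequalities in \ref{C} to be replaced by concentration of
the length of $\x$.

\begin{prop}\label{prop:norm}
Let $\X$ be exchangeable and unconditional, and assume \ref{A} and \ref{B}. If
$d=o(\sqrt n)$ and $\nm{\x}_2^2/p\to1$ in mean square, then
$\ESD(K)\Rightarrow\mu_{\MP(c)}$ almost surely.
\end{prop}

Both propositions are verified in Section~\ref{sec:conseq}. Neither is used for
Theorem~\ref{thm:main}.

\section{Further related work}
\subsection{Earlier variance estimates}
The closest arguments are those of \cite[Theorem~2.2]{Y23} and
\cite[Section~5]{CM}, the second being an adaptation of the first. Both estimate
the diagonal and off-diagonal parts of $A$ separately, and cut the latter into $d$
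layers according to $\abs{i\cap j}$. Within each layer, the quadruples are counted
according to a second parameter, which records the base coordinates that occur more
than twice. This leaves a double sum of products of binomial coefficients to be
estimated.

We keep two elementary steps from those proofs: the symmetrization
$2a_{ij}a_{k\ell}\le a_{ij}^2+a_{k\ell}^2$, and the binomial sum \eqref{eq:W}, which
they use for diagonal $A$. The formula
$(\x^\trp A\x)^2=(\x\otimes\x)^\trp(A\otimes A)(\x\otimes\x)$ is also standard. The
step that appears to be new is the splitting \eqref{eq:split}, which takes the place
of the layers, the second parameter and the double sum. It has a small cost: our
error terms scale with $p^2\opnm{A}^2$, while theirs scale with the finer quantity
$p\Fnm{A}^2$. This makes no difference to the MP law.

\subsection{Other results for principal tensors}
For fixed $d$, Misiakiewicz \cite{Mis} treated the hypercube, as well as spherical
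harmonics, in a study of kernel matrices. Diaconu \cite{Dia} considered independent
symmetric sub-Gaussian coordinates with $d=o(\sqrt n)$ and more general population
covariances. For i.i.d.\ coordinates of modulus one, Yaskov \cite{Y25} proved the MP
law when $\min\{d,n-d\}=o(n)$. Xie \cite{Xie} found the limiting law for i.i.d.\
coordinates when $d^2/n$ has a positive limit. That proof handles the diagonal part
with the Johnson scheme, and the off-diagonal part by grouping terms according to
$i\mathbin\triangle j$ and expanding in an orthonormal product basis. Our argument
needs overlapping pairs to be rare, so it does not recover these last two results.

\section{Preliminaries}
The only result we quote is the following general criterion, which is also the
starting point of \cite{Y23} and \cite{CM}. It refines conditions of Bai and Zhou
\cite{BZ} and of Pajor and Pastur \cite{PP}, and it makes no assumption on the mean
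or covariance of $\x$.

\begin{thm}[{Yaskov \cite{Y16}; see \cite[Theorem~2.1]{Y23} for this form}]
\label{thm:criterion}
Let $\x\in\R^p$ be a sequence of random vectors with $p\to\infty$, and let $K$ be as
in \eqref{eq:K}. Suppose that
\[
  \frac{\x^\trp A\x-\tr A}{p}\to0\quad\text{in probability}
\]
for every deterministic sequence of symmetric positive semidefinite matrices
$A\in\R^{p\times p}$ with $\opnm A\le1$. Then $\ESD(K)\Rightarrow\mu_{\MP(c)}$ almost
surely.\footnote{The references index the sequence by $m$. We index it by $n$, with
$p=\binom nd\ge n$. The indexing matters only in the Borel--Cantelli step of
\cite{Y16}, where the deviation probabilities are $O(p^{-2})$ and hence summable in
$n$.}
\end{thm}

Any such matrix $A=(a_{ij})$ satisfies $a_{ii}\ge0$, $\tr A\le p$,
$\Fnm A^2=\sum_{i,j}a_{ij}^2\le p$, and $\opnm{A\otimes A}=\opnm A^2\le1$.

\section{Second moment of the quadratic form, Theorem~\ref{thm:main}}
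\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be as in Theorem~\ref{thm:criterion}, and take $n$ large enough for \ref{C}.
The letters $i,j,k,\ell$ denote $d$-element subsets of $\{1,\dotsc,n\}$. The case
$r=d$ of \ref{C} gives $\E x_i^4<\infty$, so all expectations below are finite. Put
\[
  Q=\E(X_1^2\dotsm X_d^2),\qquad M=\E(X_1^2\dotsm X_{2d}^2),\qquad
  W=\sum_{i\cap k\ne\emptyset}\E(x_i^2x_k^2).
\]
Changing the sign of $X_\alpha$ shows that
\begin{equation}\label{eq:lone}
  \text{a monomial in which some $X_\alpha$ has exponent $1$ has mean zero.}
\end{equation}
In particular $\E(x_ix_j)=Q\,\ind\{i=j\}$, and so $\E(\x^\trp A\x)=Q\tr A$.

\smallskip
\emph{Step 1: splitting the square.} We have
\[
  \E(\x^\trp A\x)^2=\sum_{(i,k),\,(j,\ell)}a_{ij}a_{k\ell}\,\E(x_ix_k\cdot x_jx_\ell).
\]
Suppose that $i\cap k=\emptyset$. By \eqref{eq:lone}, the expectation on the right
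vanishes unless $j\cup\ell$ contains all $2d$ elements of $i\cup k$. In that case $j$
and $\ell$ are disjoint with union $i\cup k$, which we write as
$i\sqcup k=j\sqcup\ell$, and the expectation equals $M$. The same reasoning applies
if $j\cap\ell=\emptyset$. In every remaining term both pairs overlap. Define
$\z\in\R^{p^2}$ by $z_{(i,k)}=x_ix_k\,\ind\{i\cap k\neq\emptyset\}$. Since
$a_{ij}a_{k\ell}$ is the entry of $A\otimes A$ in row $(i,k)$ and column $(j,\ell)$,
we obtain
\begin{equation}\label{eq:split}
  \E(\x^\trp A\x)^2=\E\bigl[\z^\trp(A\otimes A)\z\bigr]
  +M\sum_{i\sqcup k=j\sqcup\ell}a_{ij}a_{k\ell}.
\end{equation}
The first term is at most $\E\nm{\z}_2^2=W$, because $\opnm{A\otimes A}\le1$.

\smallskip
\emph{Step 2: the disjoint pairs.} In the sum in \eqref{eq:split}, $i=j$ if and only
if $k=\ell$. These terms contribute at most $\sum_{i,k}a_{ii}a_{kk}=(\tr A)^2$. Given
$i\ne j$, fix some $\alpha\in j\setminus i$. The set $k$ must contain $\alpha$, which
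leaves at most $\binom{n-1}{d-1}=pd/n$ choices, and then $\ell=(i\cup k)\setminus j$
is determined. The range of summation is symmetric under
$(i,j)\leftrightarrow(k,\ell)$, so $2a_{ij}a_{k\ell}\le a_{ij}^2+a_{k\ell}^2$ gives
\[
  \sum_{\substack{i\sqcup k=j\sqcup\ell\\ i\ne j}}a_{ij}a_{k\ell}
  \le\sum_{\substack{i\sqcup k=j\sqcup\ell\\ i\ne j}}a_{ij}^2
  \le\frac{pd}{n}\Fnm A^2\le\frac{p^2d}{n}.
\]
Thus $\E(\x^\trp A\x)^2\le M(\tr A)^2+Mp^2d/n+W$. Using $\E(\x^\trp A\x)=Q\tr A$ and
$0\le\tr A\le p$, we arrive at
\begin{equation}\label{eq:key}
  \E\biggl(\frac{\x^\trp A\x-\tr A}{p}\biggr)^2
  \le\abs{M-2Q+1}+\frac{Md}{n}+\frac{W}{p^2}.
\end{equation}

\smallskip
\emph{Step 3: each term tends to zero.} Conditions \ref{A} and \ref{B} say that
$Q\to1$ and $M\to1$, which settles the first term. For the second, multiply
$2X_1^2X_{2d}^2\le X_1^4+X_{2d}^4$ by $X_2^2\dotsm X_{2d-1}^2$ and take expectations.
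Exchangeability and \ref{C} with $r=1$ give $M\le L$, so $Md/n\le Ld^2/n\to0$.

For the third term, a given set of size $r$ lies in $\binom{n-r}{d-r}\le p(d/n)^r$
of the sets $k$. Hence for each $i$ at most $\binom dr p(d/n)^r$ sets $k$ satisfy
$\abs{i\cap k}=r$. For each of them $\E(x_i^2x_k^2)\le L^r$, by exchangeability and
\ref{C}. Therefore
\begin{equation}\label{eq:W}
  \frac W{p^2}\le\sum_{r=1}^d\binom dr\Bigl(\frac{Ld}{n}\Bigr)^r
  =\Bigl(1+\frac{Ld}{n}\Bigr)^d-1\le e^{Ld^2/n}-1\to0 .
\end{equation}
So $(\x^\trp A\x-\tr A)/p\to0$ in mean square, hence in probability, and
Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\section{Verification of the two consequences}\label{sec:conseq}
The derivation of \eqref{eq:key} used only four properties of $\X$: that
$\E x_i^4<\infty$, that \eqref{eq:lone} holds, that $\E x_i^2=Q$ for all $i$, and
that $\E(x_i^2x_k^2)=M$ for all disjoint $i$ and $k$.

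\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Independence and the moment assumptions give all four properties, with $Q=M=1$. They
also give $\E(x_i^2x_k^2)\le L^{\abs{i\cap k}}$, so \eqref{eq:W} holds. The right
side of \eqref{eq:key} is then at most $d/n+e^{Ld^2/n}-1$. This tends to zero because
$L\ge1$ and $Ld^2/n\to0$, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
We have $\E\nm{\x}_2^4/p^2\to1$, so $\E x_i^4<\infty$ for large $n$ and
\eqref{eq:key} holds. Its first two terms tend to zero by \ref{A}, \ref{B} and
$d=o(\sqrt n)$. By a union bound, each $i$ meets at most $pd^2/n$ of the sets $k$.
Subtracting the disjoint pairs from $\E\nm{\x}_2^4=\sum_{i,k}\E(x_i^2x_k^2)$ therefore
gives
\[
  0\le\frac W{p^2}\le\frac{\E\nm{\x}_2^4}{p^2}-M\Bigl(1-\frac{d^2}{n}\Bigr)\to0,
\]
and Theorem~\ref{thm:criterion} applies again.
\end{proof}

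\end{document}
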